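# A maximum-principle proof of partial regularity for the half-harmonic map heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyder, Segatti, Sire and Wang constructed global, partially regular weak solutions of $(\partial_t-\Delta)^{1/2}u\perp T_uN$. We give a short proof of their theorem that treats all closed targets at once. The main step is a gradient estimate for the boundary Ginzburg–Landau approximation, uniform in the penalty parameter. We obtain it by comparison with two quadratic polynomials, without any boundary regularity theory.

## 1. Introduction

### The theorem

Let $N\subset\mathbb R^\ell$ be a smooth compact submanifold without boundary. Let $\Omega=\mathbb R^m\times(0,\infty)$, with points $X=(x,y)$, and identify $\partial\Omega$ with $\mathbb R^m$. We write $u$ for the trace of a map $U$ on $\{y=0\}$.

Let $u_0\in\dot H^{1/2}(\mathbb R^m,N)$ be nonconstant; the constant case is trivial. Let $U_0$ be its Poisson extension, and put
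$$E_0=\tfrac12\int_\Omega|\nabla U_0|^2=c_m\|u_0\|^2_{\dot H^{1/2}}.$$

The operator $(\partial_t-\Delta)^{1/2}$ is the Dirichlet-to-Neumann map of the heat equation in $\Omega$ [NS, ST]. As in [HSSW, Definitions 2.1 and 2.2], a *weak solution* of
$$(\partial_t-\Delta)^{1/2}u\perp T_uN\quad(t>0),\qquad u=u_0\quad(t\le0)\tag{1}$$
is the trace of a map $U:\Omega\times\mathbb R\to\mathbb R^\ell$ with the following properties:

- $U_t\in L^2(\Omega\times\mathbb R)$ and $\nabla U\in L^\infty(\mathbb R;L^2(\Omega))$;
- $U=U_0$ for $t\le0$, and $u\in N$ almost everywhere;
- for almost every $t>0$,
$$\int_\Omega U_t\cdot\Phi+\nabla U\cdot\nabla\Phi=0\tag{2}$$
for all $\Phi\in H^1\cap L^\infty(\Omega,\mathbb R^\ell)$ with $\Phi(x,0)\in T_{u(x,t)}N$ almost everywhere.

We take $\Phi\in L^2$ so that (2) converges. Integration in $t$ gives the space-time form of (2).

Let $\mathcal P^k$ denote $k$-dimensional parabolic Hausdorff measure. Constants $C$ depend only on $m$ and $N$.

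**Theorem.** *Problem (1) has a weak solution $u\in L^\infty(\mathbb R_+;\dot H^{1/2}(\mathbb R^m,N))$, and there is a relatively closed set $\Sigma\subset\mathbb R^m\times(0,\infty)$, such that the following hold.*

**(A)** *The map $u$ is $C^\infty$ on $(\mathbb R^m\times(0,\infty))\setminus\Sigma$, and $\mathcal P^{m+1}(\Sigma\cap\{t\le T\})\le CE_0T$ for all $T>0$.*

**(B)** *If $m\ge2$, then $\Sigma$ has no points with $t\ge T_0=CE_0^{2/(m-1)}$, and*
$$\|\nabla u(\cdot,t)\|_{L^\infty}\le 9/\sqrt t\qquad(t\ge T_0).$$
*There is $p\in N$ such that $u(\cdot,t)\to p$ in $C^j(\mathbb R^m)$ as $t\to\infty$, for every $j$.*

**(C)** *For every $t>0$, the slice $\Sigma_t=\{x:(x,t)\in\Sigma\}$ satisfies $\mathcal H^{m-1}(\Sigma_t)\le CE_0$.*

This is [HSSW, Theorem 1.1] with two corrections to the statement in the arXiv text.

*The exponent in (A).* That text prints $m$ in place of $m+1$. Its covering argument in §6 normalizes the energy of a parabolic cylinder by $r^{-m}$, whereas its §4 uses the scale-invariant factor $r^{-(m+1)}$. Monotonicity bounds this energy by $O(r^{m+1})$, so only the latter can be meant. The later paper [DHSW, §1], coauthored by Wang, quotes the theorem with exponent $m+1$. We prove that statement and make no claim about $\mathcal P^m$.

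*The dimension in (B).* The restriction $m\ge2$ is implicit in [HSSW], whose time threshold also has exponent $2/(m-1)$. It is necessary: §5 gives a datum with $m=1$ for which every weak solution violates (B).

### Previous proofs

The overall scheme is that of Struwe [S1] and Chen–Struwe [CS]: penalize, prove monotonicity and a small-energy estimate, and pass to the limit. We also use Schoen's point selection [Sc]. The bound on every time slice goes back to Cheng [Ch]. Earlier work on free boundary flows includes [S2] and [CL].

The difficulty is to make the small-energy estimate uniform in the penalty parameter. I know of two proofs.

- The proof in [HSSW] uses a clearing-out lemma, a local energy estimate for $U_t$, and a uniform boundary $C^{1+\alpha}$ estimate. The last of these rests on a polar decomposition and uniform Schauder estimates for the Robin heat kernel. The details are given for spheres, and the changes for general targets are sketched.
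- Badran and Cozzi [BC] bound $|\nabla_xU|^2+|U_t|$ for the sphere potential and for all powers $(\partial_t-\Delta)^s$, $0<s<1$. They use a clearing-out lemma, a Bochner inequality, the nonlocal representation formula with nonlocal barriers, weighted estimates for $U_t$, and a Harnack inequality.

The recent paper [DHS] takes the estimate from [HSSW]. The paper [DHSW] treats a different question, the regularity of stationary solutions into spheres.

### What is new

The new step is Lemma 3. It shares with [BC] the idea of pairing a tangential Bochner inequality with a comparison bound for the penalty term. Here both comparisons are local and use explicit polynomials.

The observation behind it is that small energy makes $y|\nabla U|$ small, by the interior estimate for the heat equation. It then suffices to carry smallness of the gradient across a thin boundary layer, and the maximum principle does this. The lemma needs no prior clearing-out lemma, no estimate for $U_t$, no Hölder, Schauder or Harnack estimate at the boundary, and no nonlocal operator. It replaces Lemmas 3.2, 4.1 and 4.2, Proposition 5.1 and Appendix A of [HSSW], and their counterparts in Appendix B.

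We also measure energy on a single time slice. One counting argument then gives both measure bounds and the weak equation across $\Sigma$, with no Gaussian tail estimates and no symmetry of $N$. As by-products, the measure bounds are global and linear in $E_0$, and the convergence in (B) is uniform on $\mathbb R^m$.

### Standard tools

Besides standard Sobolev, trace and compactness theorems, we use two facts about the linear heat equation [LSU, Chapters III–IV; L].

**(L1)** A solution of $v_t=\Delta v$ on $B_r(X)\times(t-r^2,t]\subset\mathbb R^{m+1}\times\mathbb R$ satisfies $|v(X,t)|^2\le Cr^{-m-3}\iint|v|^2$. Solutions that converge in $L^2_{\rm loc}$ converge locally smoothly.

**(L2)** Let $D_r=(B_r\cap\Omega)\times(-r^2,0]$. Let $v\in H^1(D_1)$ solve $v_t-\Delta v=g$ weakly, with zero Dirichlet or zero Neumann data on $\{y=0\}$. Fix $\gamma\in(0,1)$. Then, in parabolic Hölder norms and for $j\ge0$,
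$$\|v\|_{C^{1+\gamma}(D_{1/2})}\le C\big(\|g\|_{L^\infty}+\|v\|_{L^2}\big),\qquad
\|v\|_{C^{j+2+\gamma}(D_{1/2})}\le C_j\big(\|g\|_{C^{j+\gamma}}+\|v\|_{L^2}\big).$$

We use (L2) only for smoothness at a fixed penalty parameter, and to pass from a gradient bound to smoothness for the limit.

## 2. The penalized flow

Let $d=\operatorname{dist}(\cdot,N)$. Choose $d_0>0$ so that the nearest-point projection $\pi$ is smooth on $\{d<3d_0\}$. Choose a smooth function $\chi$ with $0\le\chi'\le1$, with $\chi(s)=s$ for $s\le d_0$, and constant for $s\ge2d_0$. Put
$$\rho=\chi(d),\qquad F=\tfrac12\rho^2.$$
Then $\rho$ is bounded, $1$-Lipschitz and smooth off $N$. The function $F$ is smooth, and $DF$ has compact support. On $\{\rho<d_0\}$ we have $\rho=d$ and $DF(q)=q-\pi(q)$.

There is $\kappa=\kappa(N)>0$ such that
$$D^2\rho\ge-\kappa I\ \text{ off }N,\qquad |DF|\le\rho,\qquad D^2F\ge-\kappa\rho I.\tag{3}$$
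Indeed, where $0<d<d_0$,
$$\rho D^2\rho+D\rho\otimes D\rho=D^2F=I-D\pi=P+O(\rho),$$
where $P$ is the orthogonal projection onto the normal space at $\pi(q)$. Since $D\rho$ is a unit vector in that space, $P\ge D\rho\otimes D\rho$. This gives the first inequality near $N$, and elsewhere it follows by compactness. The other two follow from $F=\rho^2/2$.

For $\varepsilon>0$ consider
$$U_t=\Delta U\ \text{ in }\Omega,\qquad \varepsilon U_y=DF(u)\ \text{ on }\{y=0\}.\tag{4}$$
Its energy measure on $\overline\Omega$ is
$$\mu_t=\tfrac12|\nabla U(\cdot,t)|^2\,dX+\varepsilon^{-1}F(u(\cdot,t))\,dx.$$

We will use the following compactness remark twice. Suppose that $U^k(0)=U_0$ and
$$\tfrac12\|\nabla U^k(t)\|_2^2+\int_0^t\|U_t^k\|_2^2\le E_0\quad\text{for all }t>0.$$
Then $\|U^k(t)-U_0\|_2^2\le tE_0$. So a subsequence of $U^k-U_0$ converges weakly in $H^1(\Omega\times(0,T))$ for every $T$. Its time slices are bounded in $H^1(\Omega)$, so they converge weakly there at every time. The maps and their traces converge in $L^2_{\rm loc}$, both in space-time and at each time.

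**Lemma 1.** *Problem (4) has a solution, smooth on $\overline\Omega\times(0,\infty)$, such that $U(t)-U_0\to0$ in $L^2$ as $t\downarrow0$ and*
$$\mu_t(\overline\Omega)+\int_0^t\!\!\int_\Omega|U_t|^2\le E_0\qquad(t>0).\tag{5}$$

*Proof.* Take increasing finite-dimensional spaces $Y_k\subset C_c^\infty(\overline\Omega,\mathbb R^\ell)$ whose union is dense in $H^1$. On $U_0+Y_k$, solve the ordinary differential equation for the $L^2$ gradient flow of
$$\tfrac12\int_\Omega|\nabla U|^2+\varepsilon^{-1}\int_{\mathbb R^m}F(u),$$
starting at $U_0$. The solutions satisfy (5) with equality, so they exist for all time. Since $DF$ is Lipschitz, the compactness remark gives a limit that solves (4) weakly. It satisfies (5) by lower semicontinuity.

For smoothness at the boundary we borrow a device from [HSSW]. Put $g=\varepsilon^{-1}DF(u)$ and $V=\int_0^yU(x,y',t)\,dy'$. Testing (4) with $\int_y^\infty\varphi\,dy'$, where $\varphi$ has compact support in $\Omega\times(0,\infty)$, gives
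$$V_t-\Delta V=-g(x,t),\qquad V|_{y=0}=0.$$
Since $g$ is bounded, (L2) gives $U=V_y\in C^\gamma_{\rm loc}$. If $U\in C^{j+\gamma}_{\rm loc}$, then $g\in C^{j+\gamma}_{\rm loc}$, and (L2) gives $U\in C^{j+1+\gamma}_{\rm loc}$. ∎

For $a\in\mathbb R^m$ define
$$\Theta(a,t,r)=r^{1-m}\int e^{-|X-a|^2/(4r^2)}\,d\mu_t.$$
The next lemma is Struwe's monotonicity formula in the form found in [HSSW].

**Lemma 2.** *For $0<s\le t$ and $r>0$, we have $\Theta(a,t,r)\le\Theta\big(a,s,\sqrt{r^2+t-s}\big)$.*

*Proof.* Fix $T$, and for $t<T$ put
$$\tau=T-t,\qquad G=\tau^{(1-m)/2}e^{-|X-a|^2/(4\tau)},\qquad S=(\nabla\log G\cdot\nabla)U.$$
We must show that $\int G\,d\mu_t$ is nonincreasing. Multiply $U_t=\Delta U$ by $GU_t$ and by $GS$, and integrate by parts. Since $G_y=0$ on $\{y=0\}$, we get
$$\frac d{dt}\int G\,d\mu_t=\int G_t\,d\mu_t-\int_\Omega G\big(|U_t|^2+U_t\cdot S\big),$$
$$\int_\Omega G\,U_t\cdot S=\int_\Omega\Big(\tfrac12|\nabla U|^2\Delta G-\sum_{i,j}G_{ij}\,U_i\cdot U_j\Big)+\frac1\varepsilon\int_{\mathbb R^m}F(u)\,\Delta_xG.$$
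These identities are understood after integration in time. The bound (5) and the decay of $G$ justify removing a cutoff at infinity. Direct computation gives
$$\sum_{i,j}G_{ij}\,U_i\cdot U_j=G|S|^2-\frac G{2\tau}|\nabla U|^2,\qquad G_t+\Delta G=-\frac G\tau,$$
and $G_t+\Delta_xG=-G/(2\tau)$ on $\{y=0\}$. Hence
$$\frac d{dt}\int G\,d\mu_t=-\int_\Omega G|U_t+S|^2-\frac1{2\tau\varepsilon}\int_{\mathbb R^m}GF(u)\le0.\qquad∎$$

The rescaling $U(a+rX,s+r^2t)$ preserves (4), with $\varepsilon$ replaced by $\varepsilon/r$. The quantities $\Theta$ and $y|\nabla U|$ are invariant under it.

## 3. The gradient estimate

Write $Q_r=\{|x|\le r,\ 0\le y\le r,\ -r^2\le t\le0\}$. We use the maximum principle in its simplest form: if a function on a cylinder attains its maximum at a spatially interior point after the initial time, then $\partial_t-\Delta$ of it is nonnegative there.

**Lemma 3.** *There is $\delta=\delta(m,N)\in(0,1)$ with the following property. Let $U$ be a smooth solution of (4) on $Q_2$, for any $\varepsilon>0$. Suppose that throughout $Q_2$,*
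$$|\nabla U|\le2,\qquad y|\nabla U|\le\delta,\qquad\frac1\varepsilon\int_{|x|\le2}F(u(x,t))\,dx\le\delta^2.$$
*Then $|\nabla U(0,y,0)|<1$ for $0\le y\le2$.*

*Proof.* We write $o(1)$ for quantities that tend to zero with $\delta$, at a rate depending only on $m$ and $N$.

**Step 1: $\rho(u)/\varepsilon=o(1)$ on $Q_1\cap\{y=0\}$.**

If $\varepsilon\ge1/\delta$, this holds because $\rho$ is bounded. So suppose $\varepsilon<1/\delta$.

At each time, $\rho(u)$ is $2$-Lipschitz on $\{|x|\le2\}$ and $\int\rho(u)^2\,dx\le2\delta$. Thus $\sup\rho(u)=o(1)$. Also
$$|U(x,y,t)-u(x,t)|\le\int_0^2\min(2,\delta/y')\,dy'=o(1).$$
So $w=\rho(U)$ satisfies $w\le r^2$ on $Q_2$, for some positive $r=o(1)$. We may assume $r\le1$ and $r^2<d_0$. Wherever $w>0$, it is smooth, and (3) and (4) give
$$w_t-\Delta w=-\sum_iD^2\rho(U)(U_i,U_i)\le4\kappa,\qquad \varepsilon w_y=w\ \text{ on }\{y=0\}.$$

Translate any given point of $Q_1\cap\{y=0\}$ to the origin. These facts then hold on $Q_r$. Put $A=m+1+2\kappa$ and
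$$\psi=|x|^2-t+A\big(2r(y+\varepsilon)-y^2\big).$$
On $Q_r$ the polynomial $\psi$ is positive, and it satisfies:

- $\psi\ge r^2$ where $|x|=r$, $y=r$ or $t=-r^2$;
- $\psi_t-\Delta\psi=4\kappa+1$;
- $\varepsilon\psi_y\le\psi$ on $\{y=0\}$.

Suppose that $w-\psi$ has a positive maximum on $Q_r$. Then $w>0$ at the maximum point, and the first two properties force that point to lie on $\{y=0\}$. There $\varepsilon(w-\psi)_y\ge w-\psi>0$, which is impossible at a maximum. Hence
$$w(0)\le\psi(0)=2Ar\varepsilon,$$
which proves Step 1.

**Step 2: crossing the boundary layer.**

Return to the original coordinates and put $h=\sqrt\delta$. For $y\ge h$ we already have $|\nabla U|\le h<1$. On the slab $Q_1\cap\{y\le h\}$ consider
$$f_1=|U_y|^2,\qquad f_2=|\nabla_xU|^2.$$
Both are subsolutions of the heat equation. Both are at most $4$, and at most $\delta$ on $\{y=h\}$. On $\{y=0\}$, Step 1, (3) and (4) give
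$$f_1\le\Big(\frac{\rho(u)}\varepsilon\Big)^2=o(1),\qquad
\partial_yf_2=\frac2\varepsilon\sum_{i\le m}D^2F(u)(u_i,u_i)\ge-8\kappa\,\frac{\rho(u)}\varepsilon=-o(1).$$
Take $\delta\le\frac14$ so small that $f_1\le\frac14$ and $\partial_yf_2>-1$ there. Put
$$\Psi=\tfrac14+4(|x|^2-t)+(4m+3)(h^2-y^2)+(h-y).$$
On the slab this polynomial satisfies:

- $\Psi\ge\frac14$ everywhere, and $\Psi\ge4$ where $|x|=1$ or $t=-1$;
- $\Psi_t-\Delta\Psi=2$;
- $\Psi_y=-1$ on $\{y=0\}$.

A positive maximum of $f_i-\Psi$ could therefore lie only on $\{y=0\}$. But there $f_1-\Psi\le0$ and $\partial_y(f_2-\Psi)>0$. So $f_1,f_2\le\Psi$. For $y\le h$ and small $\delta$ we conclude that
$$|\nabla U(0,y,0)|^2\le2\Psi(0,y,0)=\tfrac12+o(1)<1.\qquad∎$$

**Proposition 4.** *There is $\eta=\eta(m,N)>0$ with the following property. Let $U$ be given by Lemma 1, for any $\varepsilon>0$, and let $s,r>0$. If $\Theta(a,s,10r)\le\eta$, then*
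$$|\nabla U(X,t)|\le4/r\qquad\text{for }X\in\overline\Omega,\quad|X-a|\le r,\quad3r^2\le t-s\le6r^2.$$

*Proof.* Translate and rescale so that $a=0$, $s=0$ and $r=1$. Let $b\in\mathbb R^m$ with $|b|\le2$, and let $1\le t\le6$ and $0<\lambda\le4$. Then $1\le\lambda^2+t\le50$ and $|X-b|^2\ge\frac12|X|^2-4$. So Lemma 2 gives
$$\lambda^{1-m}\mu_t(B_\lambda(b))\le C\Theta(b,t,\lambda)\le C\Theta\big(b,0,\sqrt{\lambda^2+t}\big)\le C\Theta(0,0,10)\le C\eta.\tag{6}$$
Apply (L1) to $\nabla U$ on the cylinder of radius $y/2$ at $(x,y,t)$, and use (6) with $b=x$ and $\lambda=2y$. For small $\eta$ this gives
$$y|\nabla U|\le C\sqrt\eta\le\delta\qquad\text{on }\{|x|\le2,\ 0\le y\le2,\ 2\le t\le6\}.\tag{7}$$

Fix $Z_0=(x_0,y_0,t_0)$ in the region of the statement. For $0\le\theta\le1$ put
$$K_\theta=\{y\ge0,\ |x-x_0|\le\theta,\ |y-y_0|\le\theta,\ t_0-\theta^2\le t\le t_0\}.$$
These sets lie in the region of (7). Choose $\theta$ and $Z_1=(x_1,y_1,t_1)\in K_\theta$ to maximize $(1-\theta)|\nabla U(Z_1)|$, and let $M=|\nabla U(Z_1)|$. Since $|\nabla U(Z_0)|\le(1-\theta)M$, it suffices to show that $(1-\theta)M\le4$.

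Suppose not, so that $2/M<(1-\theta)/2$. By maximality, $|\nabla U|\le2M$ on $K_{(1+\theta)/2}$. By (7), $y_1\le\delta/M$. Hence $K_{(1+\theta)/2}$ contains $(x_1,0,t_1)+Q_{2/M}$. The map
$$\widetilde U(x,y,t)=U\big(x_1+x/M,\ y/M,\ t_1+t/M^2\big)$$
therefore solves (4) on $Q_2$ with parameter $M\varepsilon$, and it satisfies the first two hypotheses of Lemma 3. For small $\eta$, the third follows from (6) with $b=x_1$ and $\lambda=2/M$. But $|\nabla\widetilde U(0,My_1,0)|=1$, which contradicts Lemma 3. ∎

## 4. Proof of the theorem

Let $U^k$ be the solutions of Lemma 1 for a sequence $\varepsilon_k\to0$. Pass to a subsequence that converges to a map $U$ as in the compactness remark, and set $U=U_0$ for $t\le0$. Then
$$\tfrac12\|\nabla U(t)\|_2^2+\int_0^t\|U_t\|_2^2\le E_0\qquad(t>0).$$
Since $\int F(u^k(t))\le\varepsilon_kE_0$, the trace $u(t)$ takes values in $N$. The trace inequality bounds $u(t)$ in $\dot H^{1/2}$, uniformly in $t$. By (L1), the convergence is locally smooth in $\Omega\times(0,\infty)$, and $U_t=\Delta U$ there.

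Let $\Sigma$ be the set of $z\in\mathbb R^m\times(0,\infty)$ such that $\sup_O|\nabla U^k|\to\infty$ for every neighbourhood $O$ of $z$ in $\overline\Omega\times(0,\infty)$. It is relatively closed by definition.

### 4.1. The size of $\Sigma$

**Claim.** *For all $s,r>0$, the union of the slices $\Sigma_t$ with $s+4r^2\le t\le s+5r^2$ is covered by at most $CE_0r^{1-m}$ balls of radius $r$.*

Let $a_1,\dots,a_n$ be points of this union at mutual distance at least $r$. By Proposition 4 and the definition of $\Sigma$, we have $\Theta_k(a_i,s,10r)>\eta$ for all $i$ and all large $k$. The separation gives
$$\sum_ie^{-|X-a_i|^2/(400r^2)}\le C\quad\text{for every }X.$$
Summing over $i$ and using (5), we get $n\eta\le Cr^{1-m}E_0$. A maximal separated family now gives the cover.

Taking $s=t-4r^2$ and letting $r\to0$ proves (C).

Next take $s=jr^2$ for the integers $1\le j\le T/r^2$. This covers $\Sigma\cap\{5r^2\le t\le T\}$ by at most $CE_0Tr^{-m-1}$ sets of parabolic diameter at most $2r$. Hence $\mathcal P^{m+1}(\Sigma\cap\{\tau\le t\le T\})\le CE_0T$ for every $\tau>0$. Letting $\tau\to0$ gives the bound in (A).

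### 4.2. Smoothness off $\Sigma$

Let $z\in(\mathbb R^m\times(0,\infty))\setminus\Sigma$. Along a subsequence, $|\nabla U^k|\le L$ on a neighbourhood of $z$. Compare $U^k$ with its average over $B_\lambda(X)\cap\Omega$ and use (5). Near $z$, and for small $\lambda$, this gives
$$|U^k(X,t)-U^k(X,t')|\le2L\lambda+C\lambda^{-(m+1)/2}\big(E_0|t-t'|\big)^{1/2}.$$
So the subsequence is equicontinuous and converges uniformly near $z$.

On a small ball about $u(z)\in N$, use tubular coordinates $(\alpha,\beta)$. Here $\alpha(q)$ gives the coordinates of $\pi(q)$ in a chart of $N$, and $\beta(q)$ gives the components of $q-\pi(q)$ in a local normal frame. On a smaller neighbourhood of $z$, the maps $U^k$ take values in this ball for large $k$. For $f=\alpha$ and $f=\beta$,
$$(\partial_t-\Delta)f(U^k)=-\sum_iD^2f(U^k)(U^k_i,U^k_i).\tag{8}$$
On $\{y=0\}$ we have $\varepsilon_kU_y^k=u^k-\pi(u^k)$. Since $\alpha$ is constant along normal fibres, $\partial_y\alpha(U^k)=0$ there.

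The right side of (8) is bounded and converges pointwise for $y>0$. Hence (8) holds weakly for $U$, with zero Neumann data for $\alpha(U)$. The map $\beta(U)$ has zero Dirichlet data, because $u\in N$.

By (L2), $U\in C^{1+\gamma}$ near $z$. If $U\in C^{j+1+\gamma}$, then the right side of (8) lies in $C^{j+\gamma}$, and (L2) gives $U\in C^{j+2+\gamma}$ locally. So $U$ is smooth up to the boundary off $\Sigma$. There the Neumann condition $D\alpha(u)U_y=0$ says that
$$U_y\perp T_uN.\tag{9}$$

Since $N$ is compact, the coordinates can be chosen with uniform size and bounds. The argument therefore bounds each derivative of $U$ at $z$ in terms of its order, $m$, $N$, $E_0$, $L$ and the size of the original neighbourhood.

### 4.3. The equation across $\Sigma$

Fix $t>0$ with $U_t(t)\in L^2(\Omega)$, and let $\Phi$ be as in (2). Using a cutoff at infinity, we may assume that $\Phi$ has bounded support.

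Let $A_r=\{X\in\overline\Omega:\operatorname{dist}(X,\Sigma_t)\le r\}$. By the Claim, $|A_{2r}|\le CE_0r^2$ for small $r$. Choose a Lipschitz function $0\le\zeta_r\le1$ that vanishes on $A_r$, equals $1$ off $A_{2r}$, and satisfies $|\nabla\zeta_r|\le1/r$.

By Green's formula and (9), identity (2) holds for $\zeta_r\Phi$. The term containing $\nabla\zeta_r$ is at most
$$\|\Phi\|_\infty\,\|\nabla\zeta_r\|_2\,\|\nabla U(t)\|_{L^2(A_{2r})}\le C\sqrt{E_0}\,\|\Phi\|_\infty\,\|\nabla U(t)\|_{L^2(A_{2r})},$$
which tends to zero with $r$. The other terms converge by dominated convergence. Thus (2) holds, and (A) is proved.

### 4.4. Large times

Let $m\ge2$ and $t\ge T_0:=\frac1{20}(E_0/\eta)^{2/(m-1)}$. Take $s=r^2=t/5$. For all $a$ and $k$, (5) gives
$$\Theta_k(a,s,10r)\le(20t)^{(1-m)/2}E_0\le\eta.$$
By Proposition 4, $|\nabla U^k(X,t')|\le4/r\le9/\sqrt t$ whenever $|X-a|\le r$ and $|t'-t|\le r^2$. So $\Sigma_t$ is empty, and the gradient bound in (B) holds. By the last paragraph of §4.2, each derivative of $u(\cdot,t)$ is also bounded on $\mathbb R^m$, uniformly for large $t$.

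Put $q=2m/(m-1)$. The Sobolev inequality states that for each $v\in\dot H^{1/2}(\mathbb R^m)$ there is a constant $p(v)$ with $\|v-p(v)\|_{L^q}\le C\|v\|_{\dot H^{1/2}}$.

Since $U(t)-U_0\in H^1(\Omega)$, we have $u(t)-u_0\in L^2(\mathbb R^m)$. No nonzero constant lies in $L^2+L^q$, so $p(u(t))=p(u_0)=:p$ for all $t$.

Thus $u(t)-p$ is bounded in $L^q$, while its Lipschitz constant tends to zero. It therefore tends to zero uniformly, and $p\in N$. Interpolation with the derivative bounds gives convergence in every $C^j(\mathbb R^m)$. This proves (B) and completes the proof of the theorem. ∎

## 5. Part (B) fails when $m=1$

Let $N=\mathbb S^1\subset\mathbb C$ and
$$u_0(x)=\exp\big(i\log\log(e+x^2)\big).$$
Replacing $x^2$ by $|X|^2$ gives an extension to the half-plane with finite Dirichlet energy. So $u_0\in\dot H^{1/2}(\mathbb R,\mathbb S^1)$.

**Proposition 5.** *No weak solution with this datum satisfies both $\|u_x(\cdot,t)\|_\infty\le K/\sqrt t$ for some $K$ and all large $t$, and $u(0,t)\to p$ for some $p$ as $t\to\infty$.*

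*Proof.* Suppose one does, and put $W=U(t)-U_0$. Since $U_t\in L^2(\Omega\times\mathbb R)$, we have $\|W\|_2=o(\sqrt t)$ as $t\to\infty$. Since $\|W_y\|_2$ is bounded,
$$\|u(t)-u_0\|^2_{L^2(\mathbb R)}\le2\|W\|_2\|W_y\|_2=o(\sqrt t).$$
Fix $\theta>0$ and put $R=\theta\sqrt t$. Then some $x\in[R/2,R]$ satisfies $|u(x,t)-u_0(x)|=o(1)$. The oscillation of $u_0$ on $[R/2,R]$ tends to zero, and $|u(x,t)-u(0,t)|\le K\theta$. Hence
$$\limsup_{R\to\infty}|u_0(R)-p|\le K\theta.$$
Since $\theta$ is arbitrary, $u_0(R)\to p$. But $u_0$ has no limit at infinity. ∎
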